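\documentclass[a4paper,12pt]{article}
\usepackage[top=3cm,bottom=3.4cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\calD}{{\cal D}}
\newcommand{\calV}{{\cal V}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calM}{{\cal M}}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Gcr}{G_{\rm cr}}

\title{\bf Dynamical Supersymmetry Breaking\\ without Negative Metric\\
in a Nambu--Jona-Lasinio Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kugo has shown that the supersymmetric Nambu--Jona-Lasinio model of Cheng, Dai,
Faisel and Kong has no SUSY breaking vacuum in the positive metric region of
field space. It is shown here that one more coupling, the $O(N)$ invariant
quartic superpotential, produces such a vacuum. At leading order in $1/N$, for
every K\"ahler coupling above the critical value and every holomorphic coupling
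above an explicit bound, the lowest point of the potential in this region is an
interior point with positive energy. This holds with or without a bare mass, and
with or without the anomaly term of the hidden $U(1)$ symmetry. Near the
critical coupling, where the constituents are light compared with the cutoff
$\Lambda$, the composite propagators of spin 0, 1/2 and 1 have no ghost, tachyon
or complex pole for $|p^2|\le(\Lambda/10)^2$. The Goldstino is constructed, and
its norm is found to be twice the vacuum energy.
\end{abstract}

\section{Introduction}

In a theory with global supersymmetry (SUSY), the vacuum energy has the same
sign as the norm of the Goldstino, because the algebra gives
\begin{equation}
\langle0|H|0\rangle=\frac14\sum_{\alpha=1,2}
\Bigl(\|Q_\alpha|0\rangle\|^2+\|Q^\dagger_\alpha|0\rangle\|^2\Bigr).
\label{eq:algebra}
\end{equation}
A solution of a gap equation with a non-zero auxiliary field is thus only a
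candidate for a SUSY breaking vacuum. One must also show that its energy is
positive and that the particles on it have positive metric.

No model of Nambu--Jona-Lasinio (NJL) type made of chiral superfields alone
seems to have passed this test.\footnote{An NJL-like mechanism which uses
elementary gauge multiplets has been studied by Itoyama and Maru \cite{IM}.}
In the first supersymmetric NJL model \cite{BL}, and in its holomorphic version
with a quartic superpotential \cite{JKL,DFJK}, soft breaking terms must be put in
by hand before a condensate forms. Cheng, Dai, Faisel and Kong (CDFK)
\cite{CDFK} found SUSY breaking solutions in a model with the K\"ahler
interaction $-(G/2N)(\bar\Phi\Phi)^2$. Kugo \cite{Kugo} then rewrote their model
with a hidden local $U(1)$ symmetry and a compensating scalar $z$, whose kinetic
term carries the factor $2|z|^2-1$. He showed that the healthy region
$1/2<|z|^2<1$ contains only a supersymmetric vacuum for $G$ below a critical
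value, and no stationary point above it. Kondo and Takahashi \cite{KT} later
included the anomaly of the hidden $U(1)$ in the closely related $CP^{N-1}$
model and in a model with an F-term constraint. They too found no stable vacuum
at strong coupling. In the $CP^{N-1}$ model the anomaly term removes a SUSY
breaking phase which would otherwise be present.

In this paper we show that the simple healthy model asked for in
Ref.~\cite{Kugo} is obtained by {\em combining} the CDFK interaction with the
holomorphic one. We work at leading order in $1/N$, as in Refs.~\cite{Kugo,KT}.
In Section~2 we prove that there is a SUSY breaking vacuum strictly inside the
healthy region, and that the anomaly term does not remove it. In Section~3 we go
beyond the sign of the tree-level kinetic term and examine the full momentum
dependence of the composite propagators.

The ingredients of the mechanism are known in theories of elementary fields. A
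Fayet--Iliopoulos term \cite{FI} is induced at one loop when the charges do not
sum to zero \cite{FNPRS}. Its conflict with a mass term breaks SUSY in models
with an anomalous $U(1)$ \cite{BD}, where the F-term of the Green--Schwarz field
also matters \cite{ADM}. In the present model the gauge multiplet, the massive
charged field and the Green--Schwarz field are all composite.

\section{Supersymmetric NJL model with a holomorphic quartic coupling}

\subsection{The model and its auxiliary field form}

We consider $N$ chiral superfields $\Phi^i$ with the $O(N)$ invariant Lagrangian
\begin{equation}
\boxed{\;
{\cal L}=\int d^4\theta\Bigl(\bar\Phi\Phi-\frac{G}{2N}(\bar\Phi\Phi)^2\Bigr)
+\Bigl[\int d^2\theta\Bigl(\frac m2\Phi\Phi-\frac{G'}{8N}(\Phi\Phi)^2\Bigr)
+\hc\Bigr]\;}
\label{eq:model}
\end{equation}
and $G>0$. By phase rotations of $\Phi$ and $\theta$ we take $m\ge0$ and $G'>0$.
The CDFK model is the case $G'=0$. Classically, $\Phi=0$ is a supersymmetric
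vacuum for all values of the couplings.

The quartic terms are removed by adding $(N/2G)(U+G\bar\Phi\Phi/N)^2$ to the
K\"ahler potential and $(N/2G')(S_0-m+G'\Phi\Phi/2N)^2$ to the superpotential,
with $U$ real and $S_0$ chiral. Following Ref.~\cite{Kugo}, we put
\begin{equation}
1+U=\bar\Sigma e^{2V}\Sigma,\qquad \phi^i=\Sigma\Phi^i,\qquad S_0=\Sigma^2S .
\end{equation}
Then $\phi^i$, $\Sigma$ and $S$ have charges $1$, $1$ and $-2$ under a hidden
local $U(1)$, and
\begin{align}
{\cal L}&=\int d^4\theta\,\bar\phi e^{2V}\phi
+\Bigl[\int d^2\theta\,\tfrac12S\phi\phi+\hc\Bigr]+\frac{N}{16\pi^2}{\cal L}_0,
\label{eq:aux}\\
{\cal L}_0&=\frac1{2g}\int d^4\theta\,(\bar\Sigma e^{2V}\Sigma-1)^2
+\Bigl[\int d^2\theta\Bigl(W(\Sigma,S)-\kappa\ln\Sigma\;\calW^\alpha\calW_\alpha
\Bigr)+\hc\Bigr],
\end{align}
where $\calW_\alpha$ is the field strength of $V$ and
\begin{equation}
W(\Sigma,S)=\frac\mu2(\Sigma^2S-m)^2,\qquad
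g\equiv\frac{G}{16\pi^2},\qquad \mu\equiv\frac{16\pi^2}{G'} .
\end{equation}
The term with $\kappa$ represents the Jacobian of $\Phi\to\phi$. It is omitted
in Ref.~\cite{Kugo}, and has $\kappa=1$ in Ref.~\cite{KT}. We allow any
$\kappa\ge0$, so that both treatments are covered.

We take the Wess--Zumino gauge and write
\begin{equation}
\phi^i=[A^i,\psi^i,F^i],\quad \Sigma=[z,\chi,h],\quad S=[s,\zeta,f],\quad
V=[v_m,\lambda,-D].
\end{equation}
The conventions are those of Refs.~\cite{Kugo,WB}, except that our $\lambda$ is
$-i$ times theirs, which makes the Yukawa couplings real. After $F^i$ is
eliminated, the constituent part of (\ref{eq:aux}) is
\begin{equation}
-|\calD_mA|^2-i\bar\psi\bar\sigma^m\calD_m\psi-(D+|s|^2)|A|^2
+\Bigl[\tfrac12fAA-\tfrac12s\psi\psi-\psi(A\zeta+\sqrt2A^*\lambda)+\hc\Bigr].
\label{eq:matter}
\end{equation}
With the abbreviations
\begin{equation}
Z\equiv|z|^2,\qquad b\equiv Z(1-Z)/g,\qquad k\equiv-\kappa\ln Z,
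\end{equation}
the remaining part is
\begin{align}
{\cal L}_0={}&\frac{2Z-1}{g}\Bigl(|h|^2-|\calD_mz|^2
-i\bar\chi\bar\sigma^m\partial_m\chi\Bigr)+bD
+2k\Bigl(\tfrac12D^2-\tfrac14v_{mn}v^{mn}
-i\bar\lambda\bar\sigma^m\partial_m\lambda\Bigr)\nonumber\\
&+\Bigl[W_zh+W_sf-\tfrac12\Xi^T\calM\,\Xi+\hc\Bigr]+\cdots .
\label{eq:L0}
\end{align}
Here subscripts on $W(z,s)$ denote derivatives, $\Xi=(\chi,\zeta,\lambda)^T$, and
\begin{equation}
\calM=\begin{pmatrix}
W_{zz}+2z^*h^*/g&W_{zs}&\calM_{\chi\lambda}\\
W_{zs}&W_{ss}&0\\
\calM_{\chi\lambda}&0&2\kappa h/z
\end{pmatrix},\qquad
\calM_{\chi\lambda}=\sqrt2\Bigl(\frac{2Z-1}{g}z^*+\frac{\kappa D}{z}\Bigr).
\label{eq:M}
\end{equation}
The dots in (\ref{eq:L0}) are at least cubic in the fluctuations around constant
scalar fields. As in Ref.~\cite{Kugo}, we call $1/2<Z<1$ the {\em healthy
region}. No kinetic term in (\ref{eq:L0}) has the wrong sign there.

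\subsection{Effective potential at large $N$}

In a constant background the fermions $\psi^i$ have mass $M$, and the two real
scalars in each $A^i$ have squared masses $x_\pm$, where
\begin{equation}
M\equiv|s|,\qquad x_\pm=D+M^2\pm\eta,\qquad \eta\equiv|f| .
\end{equation}
The effective potential is $N\calV/16\pi^2$, with
\begin{equation}
\boxed{\;
\begin{aligned}
\calV={}&\tfrac12F(x_+)+\tfrac12F(x_-)-F(M^2)-bD-kD^2\\
&-\frac{2Z-1}{g}|h|^2-2\,\re(W_zh+W_sf).
\end{aligned}\;}
\label{eq:pot}
\end{equation}
The one-loop function is $F(x)=\int_0^xI(x')dx'$. For the sharp cutoff of
Refs.~\cite{Kugo,KT},
\begin{equation}
I(x)=16\pi^2\int^\Lambda\frac{d^4\ell}{(2\pi)^4}\frac1{\ell^2+x}
=\Lambda^2-x\ln\Bigl(1+\frac{\Lambda^2}{x}\Bigr).
\label{eq:Ia}
\end{equation}
The existence proof will use only the following properties: $I$ is convex, it is
continuously differentiable for $x>0$, it decreases strictly and continuously
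from $I(0)=\Lambda^2$ to $I(\infty)=0$, and $F(\infty)=\infty$. We write
\begin{equation}
J(x)\equiv-I'(x)>0,\qquad P(x)\equiv\Lambda^2-I(x),
\end{equation}
so that $P$ is concave and increasing with $P(0)=0$. The proof therefore applies
also when the terms vanishing as $\Lambda\to\infty$ are dropped, that is, to
\begin{equation}
I(x)=\Lambda^2-x\ln(\Lambda^2/x)\qquad\hbox{for}\quad x\le\Lambda^2/10,
\label{eq:Ib}
\end{equation}
continued to larger $x$ in any way which keeps the above properties. We shall use
this form in Section~3. In either case the quadratic divergence of
(\ref{eq:pot}) is $\Lambda^2D$, a supersymmetric Fayet--Iliopoulos term.

In the healthy region $\calV$ is strictly {\em concave} in the auxiliary fields
$(D,f,h)$ on the convex domain $x_-\ge0$. Eliminating them therefore means
maximizing, just as for $-|F|^2-2\,\re(W'F)$ at tree level. The energy is
\begin{equation}
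E(z,s)=\sup_{D,f,h\,:\ x_-\ge0}\calV .
\label{eq:Edef}
\end{equation}
This includes the possibility that $O(N)$ is broken. A VEV of $A^i$ adds
$\nu_+x_++\nu_-x_-$ to $\calV$, where $\nu_\pm\ge0$ are proportional to the
squared VEV's of the two mass eigenstates, and its equation of motion is
$\nu_\pm x_\pm=0$. The $\nu_\pm$ are thus the Lagrange multipliers of the
constraint in (\ref{eq:Edef}).

We take $z>0$ by a $U(1)$ rotation. Maximizing over $h$ and the phase of $f$
gives
\begin{align}
E&=\Omega+T,\qquad T=\frac{2Z-1}{g}|h|^2=\frac{4g\mu^2ZM^2t^2}{2Z-1},
\label{eq:T}\\
\Omega&=\sup_{x_\pm\ge0}\Bigl[\tfrac12F(x_+)+\tfrac12F(x_-)-F(M^2)
-bD-kD^2+w\eta\Bigr],
\label{eq:Omega}
\end{align}
where
\begin{equation}
t\equiv|Zs-m|,\qquad w\equiv2|W_s|=2\mu Zt .
\end{equation}
In (\ref{eq:Omega}) we may let $\eta=(x_+-x_-)/2$ take either sign, since the
maximum has $\eta\ge0$. The choice $D=\eta=0$ shows that $E\ge0$.

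The largest value of $b$ is $b_0=1/4g$, taken at $Z=1/2$. The critical coupling
is defined by $b_0=I(4m^2)$, that is,\footnote{This is the critical coupling of
Ref.~\cite{Kugo}. The argument of $I$ is $m^2/Z^2$ at $Z=1/2$, which is printed
there as $m^2/4$.}
\begin{equation}
\Gcr^m=4\pi^2/I(4m^2),\qquad \Gcr^0=4\pi^2/\Lambda^2 .
\end{equation}
For $G<\Gcr^m$ the equation $I(m^2/Z^2)=b$ has a root in the healthy region, and
$s=m/Z$ is then a supersymmetric vacuum with $E=0$.

From now on let $G>\Gcr^m$. Then $E>0$ {\em everywhere in the healthy region}.
Indeed, consider the derivatives of the bracket in (\ref{eq:Omega}) at
$D=\eta=0$. If $M\le2m$, its $D$ derivative $I(M^2)-b$ is positive. If $M>2m$,
then $t>0$ and its $\eta$ derivative $w$ is positive. So any vacuum in this
region breaks SUSY.

\subsection{Where is the minimum?}

It remains to see whether $E$ has its minimum inside the healthy region or runs
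to the boundary $Z=1/2$, as it does in the CDFK model. The boundary point to
compete with is $Z=1/2$, $s=2m$. There $\eta=0$ and $D=D_0$, where $D_0>0$ is the
unique root of
\begin{equation}
I(4m^2+D_0)=b_0+2k_0D_0,\qquad k_0=\kappa\ln2 .
\end{equation}
Its energy is
\begin{equation}
E_0=F(4m^2+D_0)-F(4m^2)-b_0D_0-k_0D_0^2 .
\end{equation}
For $m=\kappa=0$ this is the SUSY breaking point of indefinite metric found in
Ref.~\cite{Kugo}. Define the positive, $\mu$-independent numbers
\begin{equation}
\delta\equiv I(4m^2)-I(4m^2+D_0),\qquad J_0\equiv J(4m^2+D_0).
\end{equation}
We shall prove that {\em $E$ attains its minimum over $1/2\le Z\le1$, and that
every minimum lies strictly inside the healthy region}, provided that
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{\mu^2}{8J_0}+\sqrt{2\kappa g}\,\mu D_0&<\delta&&\hbox{for}\quad m=0,\\[1ex]
g\mu^2\,(8m^2\delta+\kappa D_0^2)&<2\delta^2&&\hbox{for}\quad m>0 .
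\end{aligned}\;}
\label{eq:cond}
\end{equation}
Since $\mu=16\pi^2/G'$, each of these is a lower bound on $G'$, and it can be
met for every $G>\Gcr^m$.

First, the minimum exists. If $D+M^2$ is used as a variable in place of $D$, the
domain in (\ref{eq:Edef}) is independent of $(Z,s)$. Thus $E$ is a supremum of
continuous functions, and is lower semicontinuous on $1/2\le Z\le1$. The choice
$D=h=0$, $\eta=M^2$ gives $E\ge(w-\Lambda^2)M^2$, which tends to infinity with
$M$, uniformly in $Z$. Hence the infimum is attained.

Second, any point with $E<E_0$ is an interior point. At $Z=1$ we have $b=k=0$,
and $E=\infty$ because $F$ is unbounded. At $Z=1/2$ the potential is linear in
$h$, so $E=\infty$ unless $W_z=0$, which means $s=0$ or $s=2m$. But whenever
$M\le2m$, the choice $D=D_0$, $f=h=0$ gives
\begin{equation}
E\ge F(M^2+D_0)-F(M^2)-bD_0-kD_0^2\ge E_0,
\label{eq:smallM}
\end{equation}
by the concavity of $F$ and by $b\le b_0$, $k\le k_0$. So $E<E_0$ implies
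$1/2<Z<1$ and $M>2m$.

Third, there are points with $E<E_0$. Put $y\equiv Z-1/2$. At $y=0$, $s=2m$, the
maximum in (\ref{eq:Omega}) is non-degenerate and has $x_\pm=4m^2+D_0>0$.
Expanding around it, and using $db/dZ=0$ at $y=0$, we find
\begin{equation}
\Omega=E_0-\delta\,(M^2-4m^2)+2\kappa D_0^2\,y+\frac{w^2}{2J_0}
+o\bigl(|M^2-4m^2|+y+w^2\bigr).
\end{equation}
In the massless case $w\simeq\mu M/2$ and $T\simeq g\mu^2M^4/4y$. Along the curve
$y=cM^2$ with a constant $c>0$,
\begin{equation}
\lim_{M\to0}\frac{E-E_0}{M^2}
=-\delta+\frac{\mu^2}{8J_0}+2\kappa D_0^2\,c+\frac{g\mu^2}{4c}.
\label{eq:slope0}
\end{equation}
In the massive case we take $s=(m+t)/Z$, so that $M^2-4m^2\simeq8mt-16m^2y$ and
$T\simeq4g\mu^2m^2t^2/y$. Along $y=ct$,
\begin{equation}
\lim_{t\to0}\frac{E-E_0}{t}
=-8m\delta+(16m^2\delta+2\kappa D_0^2)\,c+\frac{4g\mu^2m^2}{c}.
\label{eq:slopem}
\end{equation}
The infimum over $c$ of (\ref{eq:slope0}) or (\ref{eq:slopem}) is negative
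precisely when the corresponding line of (\ref{eq:cond}) holds. This completes
the proof.

The value of $2Z-1$ at the minimum is positive and independent of $N$, while the
fluctuations of $z$ are of order $N^{-1/2}$. The fluctuating sign of the metric,
which spoils the vacuum at $Z=1/2$ \cite{Kugo}, therefore does not occur here.

\subsection{Properties of the vacuum}

Let
\begin{equation}
\xi\equiv\Lambda^2-b_0=\Lambda^2\,(1-\Gcr^0/G).
\end{equation}
We now show that every such minimum satisfies
\begin{equation}
\boxed{\;D>0,\quad f\ne0,\quad h\ne0,\quad x_->0,\quad 4m^2<M^2<x_+,\quad
P(x_+)<\tfrac83\,\xi .\;}
\label{eq:props}
\end{equation}
Thus $O(N)$ is unbroken, and the constituents acquire a fermion mass $M$ together
with both soft terms $D|A|^2$ and $fAA$. The last inequality says that all these
masses are small compared with $\Lambda$ when $G$ is close to $\Gcr^0$.

At fixed $Z$ and $M$, $E$ increases with $t$. So $s$ is real and positive for
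$m>0$, and can be made so by the $R$ symmetry for $m=0$. Since $M>2m$, we have
$t=ZM-m>0$. Hence $w>0$, $T>0$ and $h\ne0$.

For $\kappa>0$ the supremum in (\ref{eq:Omega}) is finite throughout the healthy
region. For $\kappa=0$ it is finite exactly on the open set $w<b$. Wherever it is
finite, it is attained at a unique point which varies continuously, so $E$ may be
differentiated at fixed $x_\pm$. With $\beta\equiv b+2kD$, the conditions for the
maximum are
\begin{equation}
I(x_\pm)\le\beta\mp w,\qquad\hbox{with equality if } x_\pm>0,
\label{eq:gapx}
\end{equation}
and the stationarity conditions in $M$ and $Z$ are
\begin{align}
2M^2\bigl(I(M^2)-\beta\bigr)&=\frac{ZM}{t}\,w\eta+2\Bigl(1+\frac{ZM}{t}\Bigr)T
\ \ge\ w\eta+4T,
\label{eq:gapM}\\
\frac{T}{y}&=\frac{2yD}{g}+\frac{\kappa D^2}{Z}
+\Bigl(\frac1Z+\frac Mt\Bigr)w\eta+\Bigl(\frac1Z+\frac{2M}t\Bigr)T .
\label{eq:gapZ}
\end{align}
Eqs.~(\ref{eq:gapx}) and (\ref{eq:gapM}) and the convexity of $I$ give
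\begin{equation}
I(M^2)>\beta\ge\tfrac12\bigl(I(x_+)+I(x_-)\bigr)\ge I(M^2+D).
\label{eq:chain}
\end{equation}
Therefore $D>0$ and $x_+>M^2$. Also $u\equiv\Lambda^2-\beta>P(M^2)>0$.

Eq.~(\ref{eq:gapZ}) now shows how the no-go result of Ref.~\cite{Kugo} is evaded.
Every term on its right-hand side drives $Z$ towards $1/2$. The only opposing
force is $T/y=2|h|^2/g$. In the CDFK model $h$ must vanish in the healthy region,
whereas here it has the source $W_z\ne0$.

Suppose next that $x_-=0$. Then $\eta=x_+/2$ and $a\equiv x_+/M^2>2$, and
(\ref{eq:gapx}) gives $w\ge u$ and $P(x_+)=u+w\ge2u$. By concavity,
$P(M^2)\ge P(x_+)/a\ge2u/a$. Eq.~(\ref{eq:gapM}) would then imply
\begin{equation}
u>P(M^2)+\frac{w\eta}{2M^2}\ge\Bigl(\frac2a+\frac a4\Bigr)u\ge\sqrt2\,u,
\end{equation}
which is impossible. So $x_->0$, and both relations (\ref{eq:gapx}) are
equalities. Their difference shows that $\eta>0$.

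Finally, (\ref{eq:gapZ}), (\ref{eq:gapM}), (\ref{eq:chain}) and the concavity of
$P$ give, in this order,
\begin{equation}
\frac{4y^2D}{g}<2T<M^2\bigl(I(M^2)-\beta\bigr)\le M^2J(M^2)D\le P(M^2)D .
\label{eq:apriori}
\end{equation}
Hence $y^2/g<u/4$. Since $b=b_0-y^2/g$ and $kD\ge0$, we have
$u\le\xi+y^2/g<\xi+u/4$, that is, $u<4\xi/3$. Then
$P(x_+)<P(x_+)+P(x_-)=2u<8\xi/3$, and (\ref{eq:props}) is proved.

Eliminating $b$ and $w$ by (\ref{eq:gapx}), we can write the vacuum energy as a
sum of non-negative terms:
\begin{align}
E&=T+kD^2+\frac12\sum_\pm\Bigl[F(x_\pm)-F(M^2)-(x_\pm-M^2)I(x_\pm)\Bigr]
\nonumber\\
&=T+kD^2+\frac12\sum_\pm(x_\pm-M^2)^2
\int_0^1d\alpha\,\alpha\,J\bigl(\alpha x_\pm+(1-\alpha)M^2\bigr).
\label{eq:energy}
\end{align}

\subsection{The massless model near the critical coupling}

For $m=0$ and $G\to\Gcr^0$ the vacuum can be found explicitly, with either
(\ref{eq:Ia}) or (\ref{eq:Ib}). Define $x_0$ by $P(x_0)=\xi$, and let
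$L\equiv\xi/x_0\simeq\ln(\Lambda^2/x_0)$. We take $\xi/\Lambda^2\to0$ at fixed
$\kappa$ and fixed
\begin{equation}
r\equiv\frac{\mu^2}{8\xi L},\qquad0<r<1 .
\end{equation}
Then $P(x)=\xi\,[\,x/x_0+O(1/L)]$ for bounded $x/x_0$. It follows that
$D_0\simeq x_0$, $\delta\simeq\xi$ and $J_0\simeq L$, so that (\ref{eq:cond})
holds. The vacuum is
\begin{equation}
\boxed{\;
\begin{gathered}
M^2\simeq(1-r)\,x_0,\qquad D\simeq r\,x_0,\qquad
x_\pm\simeq\Bigl(1\pm\sqrt{2r(1-r)}\Bigr)x_0,\\
|z|^2-\frac12\simeq\Bigl[\frac{1-r}{4}\Bigl(\frac{G}{\Gcr^0}-1\Bigr)\Bigr]^{2/3},
\qquad E\simeq\frac{r(2-r)}2\,\xi x_0 .
\end{gathered}\;}
\label{eq:solution}
\end{equation}

To derive this, note that the quantities
\begin{equation}
\hat M^2=\frac{M^2}{x_0},\quad \hat D=\frac D{x_0},\quad
\hat\eta=\frac\eta{x_0},\quad \hat T=\frac T{\xi x_0},\quad Y=\frac{y^2}{g\xi}
\end{equation}
stay bounded by (\ref{eq:props}) and (\ref{eq:apriori}). By
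(\ref{eq:gapx})--(\ref{eq:gapZ}), any of their limit points obeys
\begin{equation}
\hat M^2+\hat D=1+Y,\quad \hat\eta^2=2r\hat M^2,\quad
\hat M^2(\hat D-r)=2\hat T,\quad \hat T=2Y\hat D .
\end{equation}
The definition (\ref{eq:T}) reads $y\hat T\simeq2rg\xi\hat M^4$, so
$\hat T^2Y=O(g\xi)\to0$. Thus $\hat T^3=2\hat D\hat T^2Y=0$ in the limit. Two
possibilities remain, both with $Y=0$: $(\hat M^2,\hat D)=(0,1)$ or $(1-r,r)$.
By (\ref{eq:energy}), $E/\xi x_0$ tends to $(\hat D^2+\hat\eta^2)/2$, which is
$1/2$ for the first. This is not the minimum, because evaluating $E$ at the $M$
and $z$ of (\ref{eq:solution}) gives the smaller limit $r(2-r)/2$. For the second
possibility, (\ref{eq:gapZ}) becomes
$y^3+O(g\xi y^2)\simeq(1-r)^2(g\xi)^2$. With $g\xi=(G/\Gcr^0-1)/4$, this gives
(\ref{eq:solution}).

As $r\to1$ the solution joins the boundary point $|z|^2=1/2$, $M=0$ of
Ref.~\cite{Kugo}.

\section{Are the composite particles healthy?}

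By the criterion of Ref.~\cite{Kugo} the vacuum is healthy, since $2|z|^2-1>0$.
However, the composite fields mix with one another, and their loop-induced vertex
functions depend on momentum. A tachyon or a ghost could still appear at non-zero
momentum, as is familiar in large $N$ models \cite{CJP}. We exclude this here.

At non-zero momentum a sharp cutoff is ambiguous, so a prescription is needed. We
keep the Fayet--Iliopoulos term $\Lambda^2D$, and evaluate the rest of the
constituent loop by dimensional reduction \cite{Siegel} with modified minimal
subtraction at the scale $\rho$, where
\begin{equation}
\ln\rho^2=\ln\Lambda^2-1 .
\end{equation}
For constant fields this reproduces (\ref{eq:pot}) with (\ref{eq:Ib}) exactly,
and $J(x)=\ln(\rho^2/x)$. We assume (\ref{eq:cond}) and
\begin{equation}
\Gcr^m<G\le\tfrac{60}{59}\,\Gcr^0 .
\label{eq:window}
\end{equation}
This range is non-empty for $m\le\Lambda/40$. It gives
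$8\xi/3\le2\Lambda^2/45<P(\Lambda^2/100)$, so that by (\ref{eq:props}) all the
constituent masses are below $\Lambda/10$.

We shall prove that, {\em in the complex disc $|p^2|\le(\Lambda/10)^2$, every pole
of the composite propagators lies at a real non-negative mass squared and has a
non-negative residue, and the continuum has non-negative spectral weight}. The
constituents need no discussion. They have canonical kinetic terms and positive
masses, and do not mix with the composite fields because $\langle\phi^i\rangle=0$.

\subsection{A criterion for positive metric}

Put $q=p^2$, which is positive for spacelike momenta, so that a normal free boson
has the vertex function $q+m^2$. Suppose that a matrix vertex function
$\Gamma(q)$ satisfies
\begin{equation}
\frac{\im\Gamma(q)}{\im q}>0\quad\hbox{for}\quad\im q\ne0,\qquad
\im\Gamma\equiv\frac{\Gamma-\Gamma^\dagger}{2i},
\label{eq:herglotz}
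\end{equation}
in the sense of Hermitian matrices. This is the Herglotz property, long used for
inverse amplitudes \cite{CDD}. If $\Gamma X=0$, then $X^\dagger(\im\Gamma)X=0$,
so there are no complex poles. Moreover,
$\im\Gamma^{-1}=-(\Gamma^{-1})^\dagger(\im\Gamma)\Gamma^{-1}$ has the same sign
as $\im(q+m^2)^{-1}$. Approaching the real axis, we see that the poles are simple
with non-negative residue matrices, and that the spectral weight on the cut is
non-negative. Only poles at real $q>0$, the tachyons, have to be excluded
separately.

The loop functions are built from
\begin{equation}
\Delta_{ab}=\alpha x_a+(1-\alpha)x_b+\alpha(1-\alpha)q,\qquad
B_{ab}(q)=\int_0^1d\alpha\,\ln\frac{\rho^2}{\Delta_{ab}},
\label{eq:B}
\end{equation}
where $a,b\in\{+,-,\psi\}$ and $x_\psi\equiv M^2$. In our disc
$|\Delta_{ab}|\le\Lambda^2/80$, so $\ln(\rho^2/|\Delta_{ab}|)>1$. The function
$-B_{ab}$ satisfies (\ref{eq:herglotz}) because $\ln\Delta_{ab}$ does. By the
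inequality (\ref{eq:ineq1}) of the Appendix, so do
\begin{equation}
qB_{\psi\psi},\qquad(q+4M^2)B_{\psi\psi},\qquad
\int_0^1d\alpha\,\Delta_{ab}\ln\frac{\rho^2}{\Delta_{ab}} .
\label{eq:list}
\end{equation}
All these functions also have strictly positive derivatives at real $q\ge0$ in
the disc. The vertex functions below are calculated in the Appendix, and their
common factor $N/16\pi^2$ is omitted. The VEV's are real: $z>0$, $s=M$,
$f=-\eta$ and $h=-gW_z/(2Z-1)$.

\subsection{Spin 0 and spin 1}

In the Landau gauge $\partial^mv_m=0$ the vector does not mix with the scalars.
The fluctuation of $h$ appears without derivatives and mixes only with those of
$z$ and $s$, so we eliminate it. Let $X$ be the remaining seven real
fluctuations: $z_1+iz_2$ of $z$, $s_1+is_2$ of $s$, $f_1+if_2$ of $f$, and $d$ of
$D$. With $d_\pm\equiv d+2Ms_1\mp f_1$, the vertex function is given by
\begin{align}
X^\dagger\Gamma_0(q)X={}&X^\dagger CX
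+\frac{2(2Z-1)}{g}\,q\,\bigl(|z_1|^2+|z_2|^2\bigr)
+B_{\psi\psi}\bigl[(q+4M^2)|s_1|^2+q|s_2|^2\bigr]\nonumber\\
&-\tfrac12B_{++}|d_+|^2-\tfrac12B_{--}|d_-|^2-B_{+-}|f_2|^2 .
\label{eq:G0}
\end{align}
Here $C$ is the constant real symmetric matrix for which $\Gamma_0(0)$ is the
Hessian of the potential. The seven squares in (\ref{eq:G0}) are independent, and
each has a coefficient satisfying (\ref{eq:herglotz}). For $z_1$ and $z_2$ this
is where $Z>1/2$ is needed. Hence $\Gamma_0$ satisfies (\ref{eq:herglotz}), and
$\Gamma_0'(q)>0$ for real $q\ge0$.

Tachyons are excluded by a matrix version of the monotonicity argument known for
the $O(N)$ model \cite{EMNZ}. On the auxiliary components $(d,f_1,f_2)$ the
constant term reduces to $-2k|d|^2$, and $B_{ab}>0$ for real $q\ge0$. This block
of $\Gamma_0$ is therefore negative definite. Its Schur complement $H(q)$, a
matrix on $(z_1,z_2,s_1,s_2)$, is obtained by maximizing (\ref{eq:G0}) over the
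auxiliary components. Since $\Gamma_0(q)>\Gamma_0(0)$ for $q>0$, we have
$H(q)>H(0)$. But $H(0)$ is the Hessian of $E$ at its minimum, so $H(0)\ge0$.
Thus $H(q)>0$ and $\det\Gamma_0(q)\ne0$ for $q>0$.

For the transverse vector,
\begin{align}
\Gamma_1(q)={}&\frac{2Z(2Z-1)}{g}+2kq
+4\int_0^1d\alpha\,\Delta_{\psi\psi}\ln\frac{\rho^2}{\Delta_{\psi\psi}}
\nonumber\\
&+2\int_0^1d\alpha\,P(\Delta_{+-})-P(x_+)-P(x_-),
\label{eq:G1}
\end{align}
with $P(\Delta)=\Delta\ln(\rho^2/\Delta)+\Delta$. By (\ref{eq:list}) it satisfies
(\ref{eq:herglotz}) and increases for real $q\ge0$. At $q=0$ the first line is
positive, and the second is non-negative by the concavity of $P$. So there is
neither a ghost nor a tachyon of spin 1.

The matrix $\Gamma_0(0)$ has a zero mode in the direction of the $U(1)$ rotation.
As in any Higgs model, its pole cancels against that of the transverse projector
in gauge invariant amplitudes; the relevant Ward identity is checked in the
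Appendix. Any further zero mode, such as the $R$-axion for $m=0$, has positive
norm because $\Gamma_0'(0)>0$.

\subsection{Spin 1/2}

We regard $\Xi=(\chi,\zeta,\lambda)^T$ as three Majorana spinors. Their vertex
function is a function of the Dirac operator, whose eigenvalue we call $\omega$.
Thus $\omega^2=-p^2$, and a normal free fermion has the vertex function
$\omega-m$. We find
\begin{equation}
\Gamma_{1/2}(\omega)=\omega\,{\rm diag}\Bigl(\frac{2Z-1}{g},\,0,\,2k\Bigr)-\calM
+\sum_\pm\Pi_\pm(\omega)\,e_\pm e_\pm^T,
\label{eq:Ghalf}
\end{equation}
where $e_\pm=(0,1/\sqrt2,\pm1)^T$ and
\begin{equation}
\Pi_\pm(\omega)=\int_0^1d\alpha\,(\alpha\omega\pm M)
\ln\frac{\rho^2}{\alpha x_\pm+(1-\alpha)M^2-\alpha(1-\alpha)\omega^2}.
\label{eq:Pi}
\end{equation}
The inequality (\ref{eq:ineq2}) of the Appendix gives $\im\Pi_\pm/\im\omega>0$
for $|\omega|\le\Lambda/10$. The vectors $e_\pm$ span the $(\zeta,\lambda)$
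plane, the $\chi$ kinetic term is positive, and $\calM$ is real symmetric. So
$\Gamma_{1/2}$ satisfies (\ref{eq:herglotz}) in the variable $\omega$. All poles
then have the normal sign of residue and lie at real $\omega$, where
$-p^2=\omega^2\ge0$. This completes the proof.

\subsection{The Goldstino and the vacuum energy}

If the breaking is spontaneous, and not an effect of the regularization, there
must be a massless fermion in the direction of the SUSY variation of $\Xi$,
\begin{equation}
n=(\sqrt2\,h,\ \sqrt2\,f,\ -D)^T .
\end{equation}
Let us verify this. We have
\begin{equation}
e_\pm^Tn=\mp(x_\pm-M^2),\qquad
(x_\pm-M^2)\,\Pi_\pm(0)=\pm M\bigl(I(M^2)-I(x_\pm)\bigr).
\end{equation}
Using these, (\ref{eq:M}) and $z(2Z-1)h/g=-Mw$, we obtain
\begin{equation}
\Gamma_{1/2}(0)\,n=\Bigl(\frac1{\sqrt2}\frac{\partial\calV}{\partial z},\ \
\frac1{\sqrt2}\frac{\partial\calV}{\partial s},\ \
M\bigl[\,2w+I(x_+)-I(x_-)\bigr]\Bigr)^T,
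\end{equation}
where the derivatives are taken along real $z$ and $s$ at fixed $D,f,h$. The
first two entries vanish by stationarity, and the third by (\ref{eq:gapx}). So
the Goldstino exists. Its norm is
\begin{equation}
n^T\Gamma_{1/2}'(0)\,n=2T+2kD^2+\sum_\pm(x_\pm-M^2)^2
\int_0^1d\alpha\,\alpha\ln\frac{\rho^2}{\alpha x_\pm+(1-\alpha)M^2}.
\end{equation}
Comparison with (\ref{eq:energy}) gives
\begin{equation}
\boxed{\;n^T\Gamma_{1/2}'(0)\,n=2E>0 .\;}
\end{equation}
This is the form which the relation (\ref{eq:algebra}) takes for the composite
Goldstino.

\section{Conclusion}

The negative metric which accompanies SUSY breaking in the CDFK model is not a
general feature of supersymmetric NJL models. The model (\ref{eq:model}) contains
only chiral superfields with quartic interactions, and has a supersymmetric
vacuum classically. At large $N$, for any $G>\Gcr^m$ and any $G'$ obeying
(\ref{eq:cond}), its lowest state in the healthy region has positive energy and
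unbroken $O(N)$, and carries dynamically generated soft masses. In the range
(\ref{eq:window}) the composite spectrum has been shown to be free of ghosts and
tachyons up to $\Lambda/10$.

The limits of these statements should be kept in mind. They hold at leading order
in $1/N$, and the regularization is part of the definition of the model, as in
any four-dimensional NJL model. Nothing is claimed about momenta of order
$\Lambda$. The condition (\ref{eq:cond}) is sufficient, and we have not shown it
to be necessary. Finally, we have left aside the region $|z|^2<1/2$, as was done
in Ref.~\cite{Kugo}. For $m\ne0$ it can contain supersymmetric solutions. For
$m=0$ there is none at any $z\ne0$: the F-term conditions force $s=0$, and the
$D$ equation then requires $b\ge\Lambda^2$, which is impossible for $G>\Gcr^0$.

\section{Appendix}

\subsection{Calculation of the vertex functions}

The tree-level terms are read off from (\ref{eq:L0}). For the loops we write
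$\int_\ell=16\pi^2\int d^d\ell/(2\pi)^d$ for the subtracted Euclidean integral,
so that
\begin{gather}
\int_\ell\frac1{(\ell^2+\Delta)^2}=\ln\frac{\rho^2}{\Delta},\qquad
\int_\ell\frac1{\ell^2+\Delta}=-P(\Delta),\nonumber\\
\int_\ell\frac{\ell_m\ell_n}{(\ell^2+\Delta)^2}=-\tfrac12\delta_{mn}P(\Delta),
\qquad
\int_\ell\frac{(2/d-1)\,\ell^2}{(\ell^2+\Delta)^2}=\Delta\ln\frac{\rho^2}{\Delta}.
\end{gather}
The bosonic vertex functions are normalized so that the Euclidean action is
$\frac12X^\dagger\Gamma X$. With $A=(a_++ia_-)/\sqrt2$ and $f=-\eta$, the real
fields $a_\pm$ have squared masses $x_\pm$.

{\em Spin 0.} By (\ref{eq:matter}), the first-order change of the mass matrix of
$(a_+,a_-)$ has the diagonal entries $d_\pm$ and the off-diagonal entry $f_2$.
Expanding $\frac12{\rm Tr}\ln$ to second order gives the action
\begin{equation}
-\tfrac14\bigl(B_{++}|d_+|^2+B_{--}|d_-|^2+2B_{+-}|f_2|^2\bigr),
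\end{equation}
plus a $q$-independent tadpole term in $s_1,s_2$. With $\ell'=\ell+p$, the
fermion loop gives
\begin{equation}
\int_\ell\frac{(M^2-\ell\cdot\ell')|s_1|^2-(M^2+\ell\cdot\ell')|s_2|^2}
{(\ell^2+M^2)(\ell'^2+M^2)} .
\end{equation}
By $2\ell\cdot\ell'=\ell^2+\ell'^2-q$, this equals
$\frac12B_{\psi\psi}[(q+4M^2)|s_1|^2+q|s_2|^2]$ plus another such tadpole term.
This proves (\ref{eq:G0}).

{\em Spin 1.} The vector couples to the current $a_+\partial_ma_--a_-\partial_ma_+$.
The transverse part of its bubble contributes $2\int d\alpha\,P(\Delta_{+-})$ to
$\Gamma_1$, and the seagull graph contributes $-P(x_+)-P(x_-)$. The axial current
of the Majorana fermion contributes
\begin{equation}
2\int_0^1d\alpha\int_\ell
\frac{(2/d-1)\ell^2+\alpha(1-\alpha)q+M^2}{(\ell^2+\Delta_{\psi\psi})^2}
=4\int_0^1d\alpha\,\Delta_{\psi\psi}\ln\frac{\rho^2}{\Delta_{\psi\psi}} .
\end{equation}
This proves (\ref{eq:G1}). The $U(1)$ direction $X_0$ has $z_2=z$, $s_2=-2M$ and
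$f_2=2\eta$, so that
\begin{equation}
X_0^T\Gamma_0'(0)X_0=\frac{2Z(2Z-1)}g+4M^2\ln\frac{\rho^2}{M^2}
+4\eta^2\int_0^1\frac{\alpha(1-\alpha)\,d\alpha}{\alpha x_++(1-\alpha)x_-}.
\end{equation}
Two integrations by parts, with $P''(x)=-1/x$, turn the last term into the second
line of (\ref{eq:G1}) at $q=0$. This is the Ward identity
$X_0^T\Gamma_0'(0)X_0=\Gamma_1(0)$.

{\em Spin 1/2.} The Yukawa terms of (\ref{eq:matter}) are
\begin{equation}
-a_+\,\psi\,(e_+^T\Xi)-ia_-\,\psi\,(e_-^T\Xi)+\hc
\end{equation}
The first is a scalar coupling and the second a pseudoscalar one. If $\alpha$ is
the Feynman parameter of the boson line, the numerator of the $\psi$ propagator
becomes $\alpha\omega+M$ after the shift of the loop momentum. The two
pseudoscalar vertices reverse the sign of $M$. This gives (\ref{eq:Ghalf}) and
(\ref{eq:Pi}).

\subsection{Two inequalities}

Let $\Delta=a+cq$ with $a>0$ and $c\ge0$, and let $a'$ be real with $ca'\le a$.
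Then
\begin{equation}
\frac1{\im q}\,\im\Bigl[(q+a')\ln\frac{\rho^2}{\Delta}\Bigr]
\ge\ln\frac{\rho^2}{|\Delta|}-1 .
\label{eq:ineq1}
\end{equation}
To see this, take $\im q>0$ and put $\vartheta=\arg\Delta\ge0$. The left-hand side
is $\ln(\rho^2/|\Delta|)-(\re q+a')\vartheta/\im q$. If $\re q+a'\le0$ or $c=0$,
the claim follows at once. Otherwise $\re\Delta\ge c(\re q+a')>0$, so
$\vartheta\le\tan\vartheta\le\im q/(\re q+a')$, which proves it. The three
functions in (\ref{eq:list}) correspond to $c=\alpha(1-\alpha)\le1/4$ and
$a'=0$, $4M^2$ and $a/c$. The limit $\im q\to0$ gives the same bound for the
derivative at real $q\ge0$.

Next consider $\Pi_\pm(\omega)$, and write $x=x_\pm$. It is analytic except for
cuts on the real axis at $|\omega|\ge\omega_0\equiv M+\sqrt x$, and grows like
$\omega\ln\omega$. Integrating (\ref{eq:Pi}) over the interval of $\alpha$ on
which the argument of the logarithm is negative, we find the spectral function
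\begin{equation}
\nu(\tau)=\frac1\pi\im\Pi_\pm(\tau+i0)
=\frac{(\tau\pm M)^2-x}{2|\tau|^3}\sqrt{(\tau^2-M^2+x)^2-4x\tau^2}
\end{equation}
for $|\tau|\ge\omega_0$. It is non-negative, and for $\tau\ge\omega_0$
\begin{equation}
\nu(\tau)+\nu(-\tau)\le\frac{(\tau^2+M^2-x)(\tau^2-M^2+x)}{\tau^3}\le\tau .
\end{equation}
The twice subtracted dispersion relation gives
\begin{equation}
\frac{\im\Pi_\pm(\omega)}{\im\omega}=\Pi_\pm'(0)
+\int_{|\tau|\ge\omega_0}d\tau\,\nu(\tau)
\Bigl[\frac1{|\tau-\omega|^2}-\frac1{\tau^2}\Bigr].
\end{equation}
From (\ref{eq:Pi}), $\Pi_\pm'(0)\ge\ln(\rho/\omega_0)$. For any $R\ge\omega_0$ we
bound the bracket from below by $-1/\tau^2$ for $|\tau|\le R$, and by
$-2|\omega|/|\tau|^3$ for $|\tau|>R$. The result is
\begin{equation}
\frac{\im\Pi_\pm(\omega)}{\im\omega}\ge\ln\frac\rho R-\frac{2|\omega|}R .
\label{eq:ineq2}
\end{equation}
Since the constituent masses are below $\Lambda/10$, we may take $R=\Lambda/5$.
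For $|\omega|\le\Lambda/10$ the right-hand side is then at least $\ln5-3/2>0$.

\end{document}
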